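\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newenvironment{subproof}{\begin{proof}[Proof of Claim]}{\end{proof}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\Sc}{\mathcal S}
\newcommand{\F}{\mathbb F_2}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Next}{\mathrm{Next}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{Hidden equations and definitions\\ with few variables or few alternations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call two graphs $k$-equivalent if they satisfy the same first order sentences
with $k$ variables. We prove that, for every $k\ge3$, a single $k$-equivalence
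class can encode the finite models of an arbitrary first order sentence
$\varphi$. From $\varphi$ one can compute a graph $G$ such that the other
members of the class of $G$ are mapped onto the finite models of $\varphi$ by a
finite-to-one polynomial time map. In particular, for each fixed $k\ge3$ it is
undecidable whether a graph is definable with $k$ variables. This answers
\L uczak's question about the logical width.

Let $D_a(G)$ be the least quantifier depth of a sentence that defines $G$ and
has at most $a$ quantifier alternations. We also prove that, for every $a$, no
recursive function of $D_{a+1}(G)$ bounds $D_a(G)$.
\end{abstract}

\section{Introduction}

A first order sentence about graphs is built from variables ranging over
vertices, the relations $=$ and $\sim$ (adjacency), Boolean connectives, and
quantifiers. In this paper all graphs, structures, and models are finite and
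non-empty. A sentence \emph{defines} a graph $G$ if the graphs satisfying it
are exactly those isomorphic to $G$. Every graph has a defining sentence, and
the cheapest one tells us how complicated the graph is. Three costs are in use:
\begin{itemize}
\item the \emph{logical length} $L(G)$, the least number of symbols;
\item the \emph{logical depth} $D(G)$, the least nesting depth of quantifiers;
\item the \emph{logical width} $W(G)$, the least number of distinct variables.
\end{itemize}
For example, every path has width at most $3$, while $W(K_n)=n+1$. See Pikhurko
and Verbitsky~\cite{PV} for a survey.

Pikhurko, Spencer, and Verbitsky~\cite{PSV2} raised the general problem of what
happens to definitions of graphs when the logic is restricted. The two classical
restrictions bound the number of variables and the number of quantifier
alternations. We consider both.

Write $G\equiv^k H$, and call the graphs \emph{$k$-equivalent}, if they satisfy
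the same sentences with $k$ variables. Let $[G]_k$ be the set of isomorphism
types of graphs $k$-equivalent to $G$. By \cite[Lemma~2.5]{PV},
\begin{equation}\label{eq:W}
W(G)\le k\quad\mbox{if and only if}\quad [G]_k=\{G\}.
\end{equation}
For fixed $k$, the relation $\equiv^k$ is decidable in polynomial time, and all
members of $[G]_k$ realize the same finitely many types of $k$-tuples. So one
might hope for an effective description of $[G]_k$ in terms of $G$. Our main
result shows that these classes are as wild as arbitrary finitely axiomatizable
classes. Let $v(H)$ denote the order of~$H$.

\begin{theorem}\label{th:main}
Let $k\ge3$. Given a first order sentence $\varphi$ over any relational
vocabulary, one can compute a graph $G$, a polynomial $P$, and a polynomial time
algorithm $\Dec$ with the following properties.
\begin{enumerate}
\item If $H\equiv^kG$ and $H\not\cong G$, then $\Dec(H)$ is a model of
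$\varphi$. Its isomorphism type depends only on that of $H$, and
$v(H)\le P(|\Dec(H)|)$.
\item Every model of $\varphi$ is isomorphic to $\Dec(H)$ for some such $H$.
\end{enumerate}
\end{theorem}

In 2003 \L uczak asked whether $D(G)$, or $W(G)$, is a computable function of
$G$; see the open problems in~\cite{PV}. Theorem~\ref{th:main} settles the
question about the width, already for three variables.

\begin{corollary}\label{cor}
Fix $k\ge3$.
\begin{enumerate}
\item The set of graphs with $W(G)\le k$ is $\Pi^0_1$-complete. Hence $W$ is not
computable.
\item The set of graphs for which $[G]_k$ is finite is $\Sigma^0_2$-complete.
\item For every total recursive $f$ there is a graph $G$ such that
$[G]_k\setminus\{G\}$ is finite and non-empty, and all its members have order
greater than $f(v(G))$.
\end{enumerate}
\end{corollary}

Part~1 has no analog for depth or length, as only finitely many graphs have
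$D(G)\le k$. Also, the assumption $k\ge3$ is necessary. Indeed, $[G]_2$ is
described by a two-variable sentence computable from $G$ (see~\cite{EF}), new
unary predicates can say that the order exceeds $v(G)$, and finite
satisfiability of two-variable sentences is decidable~\cite{Mor}.

The closest earlier results are due to Thomas and Grohe. Answering a question of
Poizat, Thomas~\cite{Tho} found complete $k$-variable theories with more than
one, but finitely many, models. Grohe~\cite{Gro} proved for $k\ge3$ that the
size of the smallest model of such a theory has no recursive bound in terms of
the number of types. In our setting one model is given, and we must control all
the others. If counting quantifiers are allowed, equivalent graphs have equal
orders, so the width (which is then the Weisfeiler--Leman dimension plus one) is
computable. Its complexity is studied in \cite{FKV,LRS,OAI}.

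We turn to the second restriction. A sentence is \emph{$a$-alternating} if only
atomic formulas are negated and no chain of nested quantifiers changes between
$\exists$ and $\forall$ more than $a$ times. Let $D_a(G)$ and $L_a(G)$ be the
depth and the length when only such sentences are allowed. A superrecursive gap
between $D_0$ and $D_3$ was established in~\cite{PSV1}, and the sharp estimates
of \cite{PSV2} give the gap between $D_0$ and $D$ again. These arguments exploit
the small model property of alternation-free sentences, which is lost as soon as
alternation is allowed. It is asked in~\cite{PV} whether there is such a gap
between $D_a$ and $D_b$ for some $b>a>0$, or at least between $D_1$ and $D$. We
show that there is one between any two consecutive levels.

\begin{theorem}\label{th:alt}
For every $a\ge0$ and every total recursive function $f$ there is a graph $G$
with
$$
D_a(G)>f(L_{a+1}(G)).
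$$
\end{theorem}

As $f$ may be taken monotone, the same holds with $D_{a+1}$ in place
of~$L_{a+1}$.

Let us describe the proof of Theorem~\ref{th:main}. The graph $H$ must contain a
model of $\varphi$ whose correctness is enforced by $k$-variable sentences. Yet
the same sentences must hold in $G$, which contains no such model. The Main
Lemma resolves this conflict. It stores a solution of a system of quadratic
equations, in a unique way, so that three variables can check that it is a
solution while $k$ variables learn nothing else about it. We store a bit as a
parity whose location Duplicator can move, which is the idea of Cai, F\"urer,
and Immerman~\cite{CFI}; see also~\cite{DR}. We multiply two such bits by
forming all products of their summands, as in the private circuits of Ishai,
Sahai, and Wagner~\cite{ISW}. A non-abelian group then makes all ways of
storing the result isomorphic. This is enough to hide universal sentences.
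Existential statements are extracted from the extension axioms of random
structures, which go back to Fagin~\cite{Fag}.

The proof of Theorem~\ref{th:alt} is independent. It combines a simulation of
Turing machines, as in~\cite{PSV1}, with trees of the kind that are standard in
separating alternation levels (cf.\ Chandra and Harel~\cite{CH}). The new point
is to fix the degrees in these trees by a short sentence without helping
Spoiler.

Our map $\Dec$ is finite-to-one, and we do not know if it can be made
one-to-one. Nor do we know if $W(G)$ can be computed up to a constant factor.

\section{Definitions}\label{s:def}

We write $[m,n]=\{m,\dots,n\}$ and $[n]=[1,n]$. A $\Sigma_j$-formula (resp.\
$\Pi_j$-formula) is a prenex formula with $j$ alternating, possibly empty,
blocks of quantifiers, the first being existential (resp.\ universal). Up to
equivalence, each of these classes is closed under $\wedge$ and $\vee$.

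In a round of the \emph{Ehrenfeucht game} on two structures, Spoiler selects an
element of one structure and Duplicator answers in the other. She must keep the
correspondence between the selected elements a partial isomorphism. We use two
standard facts.
\begin{itemize}
\item In the \emph{$k$-pebble game} at most $k$ pairs are retained, and Spoiler
may discard a pair before moving. Duplicator can play forever if and only if the
structures are $k$-equivalent. Her winning positions preserve all $k$-variable
formulas. See~\cite{EF}.
\item If Duplicator can survive $K$ rounds whenever Spoiler changes structures
at most $a$ times, then no $a$-alternating sentence of depth at most $K$
distinguishes the structures. See \cite[Section~3]{PSV1}.
\end{itemize}

A \emph{unary structure} has a vocabulary of unary predicates and partial unary
functions. Formally, a function is a binary relation $f(x)=y$. However, terms
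cost nothing once three variables are available. For example, $f(g(x))=y$ is
$\exists z\,(g(x)=z\wedge f(z)=y)$, longer terms are unfolded by reusing
variables, and an equality of two terms has at most two free variables. So we
use terms freely. A class of unary structures is \emph{3-axiomatizable} if some
sentence with three variables defines it, up to isomorphism, among all unary
structures of the same vocabulary.

With a unary structure $\A$ we associate a graph $X(\A)$. Its \emph{ordinary}
vertices are the elements of $\A$ and, whenever $f(a)$ is defined, two new
vertices $(f,a,1)$ and $(f,a,2)$. We put in the three edges of the walk
$$
a,\ (f,a,1),\ (f,a,2),\ f(a).
$$
Ordinary vertices carry \emph{labels}. An element carries the label `element'
and the predicates that it satisfies, $(f,a,i)$ carries $(f,i)$, and all of them
carry `ordinary'. Number the possible labels $1,\dots,\ell$, with `ordinary'
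last. Finally, add vertices $u_1,\dots,u_\ell$ and join $u_j$ to all ordinary
vertices with label~$j$.

Suppose that the same vertices and edges are added to $X(\A)$ and $X(\A')$, and
no new edge meets an ordinary vertex. Then any strategy of Duplicator on $\A,\A'$
that respects the domains of the functions \emph{lifts} to the two graphs, move
for move. She answers a non-ordinary vertex by the same vertex, and $(f,a,i)$ by
$(f,a',i)$, where $a'$ is her answer to~$a$.

\section{Proof of Theorem \ref{th:main}}

\subsection{Preliminaries}

Fix $k\ge3$. First we pass from graphs to unary structures. Let $G(\A)$ be
obtained from $X(\A)$ by adding vertices $u_0,u^*,u^{**}$, the path
$u_0u_1\dots u_\ell$, and the edges from $u^*$ to $u_0,\dots,u_\ell$ and
$u^{**}$.

\begin{lemma}\label{lm:graph}
Fix a unary vocabulary. The structure $\A$ can be recovered up to isomorphism
from any copy of $G(\A)$ in polynomial time. The graphs $k$-equivalent to
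$G(\A)$ are, up to isomorphism, exactly the graphs $G(\A')$ with
$\A'\equiv^k\A$.
\end{lemma}

\begin{proof}
Every ordinary vertex has at least two labels, so $u^{**}$ is the only vertex of
degree~1. Its neighbor is $u^*$. The other neighbors of $u^*$ induce the path
$u_0\dots u_\ell$, and $u_0$ is the end with no ordinary neighbor. Walking along
the path, we define each $u_j$ by a formula with three variables. This recovers
the labels, and hence $\A$.

A sentence with three variables can now say that these formulas define distinct
single vertices with the right adjacencies, and that the remaining vertices are
as follows. Each has a legal set of labels and is adjacent to none of
$u_0,u^*,u^{**}$. No two elements are adjacent. The ordinary neighbors of an
$(f,i)$-vertex are exactly one element and exactly one $(f,3-i)$-vertex. An
element has at most one $(f,1)$-neighbor. The models of this sentence are
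precisely the graphs $G(\A')$.

The relation $f(x)=y$ is expressed in $G(\A)$ with three variables, by following
the walk from $x$ to $y$. So $G(\A)\equiv^kG(\A')$ implies $\A\equiv^k\A'$. The
converse follows by lifting Duplicator's strategy.
\end{proof}

A \emph{system} is a unary structure $\B$ with two disjoint predicates, whose
elements are called \emph{unknowns} and \emph{equations}. Each equation $c$ has
exactly one \emph{type}, recorded by a predicate. A type is an expression
\begin{equation}\label{eq:type}
\sum_{i,j\in[l]}e_{ij}\,s_is_j=e_0,\qquad l\in[3],\quad e_{ij},e_0\in\F.
\end{equation}
Three partial functions assign to $c$ pairwise distinct unknowns
$c_1,\dots,c_l$. A system may have further elements, predicates, and functions.
A \emph{solution} is a map $\alpha$ from the unknowns to $\F$ such that, for
each equation $c$, the values $s_i=\alpha(c_i)$ satisfy the type of $c$. Linear
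terms are covered by \eqref{eq:type}, since $s^2=s$.

\begin{lemma}[Main Lemma]\label{lm:main}
Fix $k\ge3$ and a vocabulary of systems. With each system $\B$ and solution
$\alpha$ one can effectively associate a unary structure $\B[\alpha]$ of size
$O(|\B|)$, over a fixed larger vocabulary, in which a predicate singles out $\B$.
Moreover, the following hold.
\begin{enumerate}
\item The class of all structures $\B[\alpha]$ is 3-axiomatizable.
\item $\B[\alpha]\cong\B'[\alpha']$ if and only if
$(\B,\alpha)\cong(\B',\alpha')$. The pair $(\B,\alpha)$ can be recovered from
any copy of $\B[\alpha]$ in polynomial time.
\item If $\B\equiv^k\B'$, then $\B[\alpha]\equiv^k\B'[\alpha']$ for all
solutions $\alpha$ of $\B$ and $\alpha'$ of~$\B'$.
\end{enumerate}
\end{lemma}

We prove this in Section~\ref{s:hide}. The next lemma is the familiar
elimination of existential quantifiers by means of a successor relation.

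\begin{lemma}\label{lm:nf}
Given $\varphi$, one can compute a $\Pi_1$-sentence $\psi$ over a larger
relational vocabulary, containing a binary symbol $\Next$, such that the models
of $\varphi$ are exactly the reducts of the models of
$\psi\wedge\forall y\exists y'\,\Next(y,y')$.
\end{lemma}

\begin{proof}
Let $\varphi$ use $\neg,\wedge,\exists$ and the variables $x_1,\dots,x_s$. Add
the symbols $<$ and $\Next$, and $s$-ary symbols $R_\eta,R'_\eta$ for each
subformula $\eta$. The sentence $\psi$ says that $<$ is a linear order and that
$\Next(y,y')$ holds only if $y'$ immediately follows $y$, or $y$ is largest and
$y'$ is smallest. It defines $R_\eta$ in the obvious way if $\eta$ is an atom, a
negation, or a conjunction. For $\eta=\exists x_i\,\zeta$ it says the following,
where only the $i$-th argument is displayed. Whenever $\Next(y,y')$,
\begin{itemize}
\item if $y<y'$, then
$R'_\eta(y')\leftrightarrow (R'_\eta(y)\vee R_\zeta(y'))$;
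\item otherwise $R'_\eta(y')\leftrightarrow R_\zeta(y')$, and
$R_\eta(x_i)\leftrightarrow R'_\eta(y)$ for all $x_i$.
\end{itemize}
Finally, it says that $R_\varphi$ always holds. All these statements are
universal. If $\forall y\exists y'\,\Next(y,y')$ holds too, then $\Next$ is the
cyclic successor, and by induction each $R_\eta$ is the relation defined by
$\eta$. Conversely, every model of $\varphi$ can be expanded in this way.
\end{proof}

Fix $\varphi$ and $\psi$. Let $d\ge3$ exceed the number of quantifiers of $\psi$
and the arities of the symbols in its vocabulary. Put
$$
q=dk,\qquad p=2q+1.
$$
An \emph{arc coloring} $A=(S,\chi)$ gives a color $\chi(x,y)\in[0,p]$ to each
ordered pair of distinct elements of a set $S$. It is \emph{generic} if, for
every $X\subseteq S$ with $|X|\le q$ and all colors $i_x,j_x$ $(x\in X)$, some
$y\in S\setminus X$ satisfies
\begin{equation}\label{eq:ext}
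\chi(x,y)=i_x\quad\mbox{and}\quad\chi(y,x)=j_x\qquad\mbox{for all }x\in X.
\end{equation}
A large uniformly random arc coloring is generic with probability close to~1.

Let $A^{[d]}$ be the following unary structure on $S^d$. For each
$\pi:[d]\to[d]$ it has the function
$\rho_\pi(a_1,\dots,a_d)=(a_{\pi(1)},\dots,a_{\pi(d)})$. For each color $i$ it
has the predicate $\Col_i$, saying that $a_1\ne a_2$ and $\chi(a_1,a_2)=i$. We
write $\rho_i$ for $\rho_\pi$ when $\pi$ is constant with value~$i$.

\begin{lemma}\label{lm:tuples}
The class of all structures $A^{[d]}$ is 3-axiomatizable. If $A$ and $A'$ are
generic, then $A^{[d]}\equiv^kA'^{[d]}$.
\end{lemma}

\begin{proof}
Consider the following axioms.
\begin{itemize}
\item All $\rho_\pi$ are total and $\rho_i(\rho_\pi(s))=\rho_{\pi(i)}(s)$.
\item If $\rho_i(s)=\rho_i(s')$ for all $i$, then $s=s'$.
\item For all $s,s'$ and $i$ there is an $s''$ with $\rho_i(s'')=\rho_i(s')$ and
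$\rho_j(s'')=\rho_j(s)$ for $j\ne i$.
\item An element $s$ satisfies no $\Col_i$ if $\rho_1(s)=\rho_2(s)$, and exactly
one otherwise. Which one depends only on $\rho_1(s)$ and $\rho_2(s)$.
\end{itemize}
In a model, let $S$ be the set of common fixed points of $\rho_1,\dots,\rho_d$.
By the first two axioms, $s\mapsto(\rho_1(s),\dots,\rho_d(s))$ is an injection
into $S^d$ that respects all $\rho_\pi$. Its image contains the constant tuples,
so it is onto by the third axiom. The last axiom provides~$\chi$.

For the second statement, Duplicator maintains a partial isomorphism between the
at most $dk$ entries of the pebbled tuples. By \eqref{eq:ext} she can extend it
to a new tuple, one entry at a time.
\end{proof}

Next we let arc colorings carry models of $\varphi$. Let $m$ be an integer to be
chosen in Lemma~\ref{lm:mark}. A \emph{marking} of $A=(S,\chi)$ consists of a
model $\M$ of $\psi$, with universe $M$, and maps
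$$
\xi:S\times[p]\to M\cup\{*\},\qquad \nu:S\to[m]
$$
with the following properties. (Think of $(x,i)$ as the $i$-th \emph{slot} of
$x$, and of $*$ as `empty'.)
\begin{enumerate}
\item[(M1)] Each element of $M$ is a value of $\xi$, and each $x\in S$ has a
non-empty slot.
\item[(M2)] The map $x\mapsto(\xi(x,1),\dots,\xi(x,p),\nu(x))$ is injective.
\item[(M3)] If $\chi(x,y)=i\ge1$ and $\xi(x,i)\ne*$, then
$\Next(\xi(x,i),\xi(y,j))$ for some non-empty slot $(y,j)$.
\end{enumerate}

\begin{lemma}\label{lm:mark}
One can compute an $m$ for which the following hold.
\begin{enumerate}
\item Suppose that each $x\in S$ has outgoing arcs of all colors. Then for every
marking of $A$ we have $\M\models\varphi$ and $|S|\le m(|M|+1)^p$.
\item Every model of $\varphi$ has an expansion $\M$ that occurs in a marking of
a generic arc coloring.
\end{enumerate}
\end{lemma}

\begin{proof}
In Part~1, (M1) and (M3) give $\M\models\forall y\exists y'\,\Next(y,y')$, so
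Lemma~\ref{lm:nf} applies. The bound on $|S|$ follows from (M2).

For Part~2, take an expansion $\M$ given by Lemma~\ref{lm:nf} and let $n=|M|$.
Let $S$ consist of all tuples in $(M\cup\{*\})^p\times[m]$ whose first $p$
entries are not all $*$, with $\xi$ and $\nu$ reading off the entries. Then (M1)
and (M2) hold. Call a color \emph{allowed} for $(x,y)$ if it does not violate
(M3). Color $0$ is always allowed. Give each ordered pair a uniformly random
allowed color, independently.

Consider a requirement \eqref{eq:ext}. We build candidates $y$ for which all
required colors are allowed. Leave the slots $j_x\ne0$ empty; there are at most
$q$ of them. In at most $q$ other slots, put the successors of the elements
$\xi(x,i_x)$ with $i_x\ne0$ and $\xi(x,i_x)\ne*$. At least one slot remains.
Fill the remaining slots with arbitrary elements of $M$, and choose $\nu(y)$
arbitrarily. With $u=mn$, this gives at least $u-q$ candidates outside $X$. They
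satisfy \eqref{eq:ext} independently, each with probability at least
$\varepsilon=(p+1)^{-2q}$.

Since $|S|\le(2u)^p$, the probability that some requirement fails is at most
$$
\bigl(1+(2u)^p(p+1)^2\bigr)^q\,(1-\varepsilon)^{u-q}.
$$
Choose $m$ so that this is less than $1$ for all $u\ge m$.
\end{proof}

\subsection{Finishing the Proof}

Take a generic arc coloring $A_*$. Let $A_0$ be an arc coloring \emph{of the
least possible order} with $A_0^{[d]}\equiv^kA_*^{[d]}$. Both can be found by
exhaustive search.

A \emph{certificate} for an arc coloring $A$ is either a color-preserving
injection $\lambda$ of $A$ into $A_0$, or a marking of $A$. Markings that differ
by an isomorphism of $\M$ are identified. We record a certificate by the
following relations on $S$, whose arguments are $x$, $y$, and $x_1,\dots,x_s$:
\begin{gather*}
\lambda(x)=a,\qquad \nu(x)=j,\qquad \xi(x,i)=\xi(y,i')\ne*,\\
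\M\models R(\xi(x_1,i_1),\dots,\xi(x_s,i_s)).
\end{gather*}
There is one relation for each choice of $a$, $j$, the symbol $R$, and the slot
numbers. A relation of the last kind is false if one of the slots is empty. The
relations that belong to the other kind of certificate are empty. By adding
dummy arguments we make all these \emph{recording relations} $d$-ary. Distinct
certificates have distinct records.

\begin{claim}\label{cl:theta}
One can compute a quantifier-free formula $\theta(x_1,\dots,x_d)$, in the
vocabulary of the colors and the recording relations, such that a family of
$d$-ary relations on $S$ records a certificate for $A$ if and only if
$\forall x_1\dots\forall x_d\,\theta$ holds.
\end{claim}

\begin{subproof}
Independence of the dummy arguments is stated by replacing them with $x_1$. Two
universal quantifiers say that either all elements have a $\lambda$-value or
none has. We then branch on whether $x_1$ has one. In the first case, two
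universal quantifiers say that $\lambda$ is a color-preserving injection.

In the second case we say that $\nu$ is a function and that the third kind of
relation, viewed as a relation $E$ between slots, is symmetric and transitive.
A slot is non-empty if it is $E$-related to itself, and $M$ is the set of
$E$-classes. We say that the relations of the fourth kind involve only non-empty
slots and respect $E$ in each argument. Then we state $\psi$, with its variables
ranging over non-empty slots and equality read as $E$, and (M1)--(M3).
Quantification over slot numbers is a finite conjunction or disjunction, so it
uses no variables. In both cases we also say that the unused relations are
empty. By the choice of $d$, each statement needs at most $d$ universal
quantifiers.
\end{subproof}

Write $\theta$ using $\neg$ and $\wedge$. We turn it into a system $\B(A)$. For
each $\bar a\in S^d$ there is an unknown $s(R,\bar a)$ for each recording
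relation $R$, and an unknown $s(\eta,\bar a)$ for each occurrence $\eta$ of a
subformula of $\theta$. The equations are $s(\theta,\bar a)=1$ and
$$
s(\eta,\bar a)=\begin{cases}
\mbox{the truth value of $\eta(\bar a)$ in $A$}&\mbox{if $\eta$ is an equality or a color atom},\\
s(R,\rho_\pi(\bar a))&\mbox{if }\eta=R(x_{\pi(1)},\dots,x_{\pi(d)}),\\
1+s(\zeta,\bar a)&\mbox{if }\eta=\neg\zeta,\\
s(\zeta,\bar a)\,s(\zeta',\bar a)&\mbox{if }\eta=\zeta\wedge\zeta'.
\end{cases}
$$
The unknowns in each equation are distinct. By Claim~\ref{cl:theta}, the
solutions correspond bijectively to the certificates for $A$.

As a unary structure, $\B(A)$ consists of $A^{[d]}$ and a fixed number of
further copies of $S^d$, one for each family of unknowns or equations. Each copy
has its own predicate and a function mapping it identically onto $A^{[d]}$. The
type and the unknowns of an equation are determined by its copy and by terms and
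atomic formulas evaluated at its tuple. Hence, by Lemma~\ref{lm:tuples}, the
class of all $\B(A)$ is 3-axiomatizable. Also,
$$
\B(A)\equiv^k\B(A')\quad\mbox{if and only if}\quad A^{[d]}\equiv^kA'^{[d]}.
$$
In one direction we relativize sentences to $A^{[d]}$. In the other, Duplicator
answers in the same copy and follows her strategy on tuples. Finally, the
isomorphisms $\B(A)\to\B(A')$ are exactly those induced by isomorphisms
$A\to A'$.

For a certificate $\alpha$ for $A$, regarded as a solution, put
$H(A,\alpha)=G(\B(A)[\alpha])$. The graph that we need is
$$
G=H(A_0,\mathrm{id}).
$$

\begin{claim}\label{cl:class}
Up to isomorphism, the graphs $k$-equivalent to $G$ are exactly the graphs
$H(A,\alpha)$ with $A^{[d]}\equiv^kA_0^{[d]}$. Two of them are isomorphic if and
only if the pairs $(A,\alpha)$ are.
\end{claim}

\begin{subproof}
Let $H\equiv^kG$. By Lemma~\ref{lm:graph}, $H\cong G(\A)$ with
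$\A\equiv^k\B(A_0)[\mathrm{id}]$. By Part~1 of the Main Lemma,
$\A\cong\B[\alpha]$ for some system $\B$ and solution $\alpha$. Relativizing
sentences gives $\B\equiv^k\B(A_0)$. Thus $\B\cong\B(A)$ with
$A^{[d]}\equiv^kA_0^{[d]}$. The converse follows from Part~3 of the Main Lemma
and Lemma~\ref{lm:graph}. The last statement follows from Part~2 and
Lemma~\ref{lm:graph}.
\end{subproof}

Consider a graph $H=H(A,\alpha)$ as in Claim~\ref{cl:class}.

\medskip\noindent\textbf{Case 1.} The certificate is an injection into $A_0$.

\smallskip
By the minimality of $A_0$, the injection is onto. Hence
$(A,\alpha)\cong(A_0,\mathrm{id})$ and $H\cong G$.

\medskip\noindent\textbf{Case 2.} The certificate is a marking.

\smallskip
Then $H\not\cong G$. We let $\Dec(H)$ be the reduct of $\M$ to the vocabulary of
$\varphi$. It can be computed in polynomial time by Lemma~\ref{lm:graph} and
Part~2 of the Main Lemma, and its isomorphism type depends only on that of $H$.
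For each color $i$, the sentence
$\forall s\exists s'\,(\rho_1(s)=\rho_1(s')\wedge\Col_i(s'))$ holds in
$A_*^{[d]}$ and hence in $A^{[d]}$. So Lemma~\ref{lm:mark} shows that
$\Dec(H)\models\varphi$ and
$$
v(H)=O(|S|^d)=O\bigl((|M|+1)^{pd}\bigr),
$$
with computable constants.

\medskip
This proves Part~1 of the theorem. By Lemma~\ref{lm:mark}, every model of
$\varphi$ comes from a marking $\alpha$ of a generic $A$. By
Lemma~\ref{lm:tuples} we have
$A^{[d]}\equiv^kA_*^{[d]}\equiv^kA_0^{[d]}$, so $H(A,\alpha)\equiv^kG$. This
proves Part~2.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
The sets in Parts~1 and~2 lie in $\Pi^0_1$ and $\Sigma^0_2$ respectively, by
\eqref{eq:W} and the decidability of $\equiv^k$. Given a Turing machine $Z$,
Trakhtenbrot's construction (see~\cite{BGG,EF}) provides a sentence whose models
are, up to isomorphism, the tables of the halting computations of $Z$, one for
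each input on which $Z$ halts. Let $G$ be the graph given by
Theorem~\ref{th:main} for this sentence. Then $[G]_k=\{G\}$ if and only if $Z$
halts on no input, and $[G]_k$ is finite if and only if $Z$ halts on finitely
many inputs. These properties of $Z$ are $\Pi^0_1$-complete and
$\Sigma^0_2$-complete respectively.

For Part~3, use machines that diverge on all non-empty inputs, so that $[G]_k$
is always finite. If Part~3 failed for $f$, we could decide whether such a
machine halts on the empty input by inspecting all graphs of order at most
$f(v(G))$.
\end{proof}

\section{Hiding a solution: Proof of the Main Lemma}\label{s:hide}

Fix a set $U$ of $4k+1$ points and a point $o\in U$. Let $C_i$ be the vector
space over $\F$ whose basis is the set of $(i+1)$-subsets of $U$. The boundary
map $\partial$ is zero on $C_0$, and for $i\ge1$ it takes an $(i+1)$-set to the
sum of its $i$-subsets. We identify a point with its singleton. Put
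$$
C'_n=\bigoplus_{i+j=n}C_i\otimes C_j,\qquad
\partial(y\otimes y')=\partial y\otimes y'+y\otimes\partial y'.
$$
We have $\partial\partial=0$. The bases of $C_0,C_1$ are the vertices and edges
of the complete graph on $U$, and those of $C'_0,C'_1$ are the vertices and edges
of its Cartesian square.

\begin{claim}\label{cl:hom}
A vector of $C_0$ or $C'_0$ is a boundary if and only if its coordinates sum to
zero. Every $z\in C'_1$ with $\partial z=0$ lies in $\partial C'_2$.
\end{claim}

\begin{subproof}
The first statement holds because both graphs are connected. For the second, add
to $z$ boundaries of squares $e\otimes\{o,j\}$ to remove all edges $e\otimes j$
with $j\ne o$. Then add boundaries of triangles $\{o,i,i'\}\otimes o$ and
$i\otimes\{o,j,j'\}$, so that only edges $\{o,i\}\otimes o$ and
$i\otimes\{o,j\}$ remain. These edges form a tree. As the resulting vector has
zero boundary, it is zero.
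\end{subproof}

Let $\B$ be a system. For families $y=(y_v)$ and $y'=(y'_v)$ of vectors, indexed
by the unknowns, and an equation $c$ of type \eqref{eq:type}, put
$$
\pr y{y'}_c=\sum_{i,j}e_{ij}\;y_{c_i}\otimes y'_{c_j}.
$$
Thus $\pr y{y'}$ is a family indexed by the equations. It is bilinear in $y,y'$,
and $\partial\pr y{y'}=\pr{\partial y}{y'}+\pr y{\partial y'}$.

Consider pairs $t=(b,z)$, where $b_v\in C_0$ for each unknown $v$ and
$z_c\in C'_1$ for each equation $c$. Such a pair is a \emph{state} if
\begin{equation}\label{eq:state}
\partial z_c+\pr bb_c=e_0\;o\otimes o\qquad\mbox{for each $c$},
\end{equation}
where $e_0$ is taken from the type of $c$. The \emph{value} of a state assigns
to $v$ the sum of the coordinates of $b_v$. Summing all coordinates in
\eqref{eq:state}, we see that the value is a solution of $\B$. Conversely, let
$\alpha$ be a solution, $r\in U$, and $\gamma\in C'_1$ with
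$\partial\gamma=r\otimes r+o\otimes o$. Then
$$
b_v=\alpha(v)\,r,\qquad z_c=e_0\,\gamma
$$
is a state with value $\alpha$. We denote it by $t(\alpha,r,\gamma)$.

Let $\Gamma$ be the set of pairs $(x,w)$, where $x_v\in C_1$ for each unknown
and $w_c\in C'_2$ for each equation. Define
\begin{align}
(x,w)(x',w')&=\bigl(x+x',\ w+w'+\pr{x'}x\bigr),\label{eq:mult}\\
(b,z)\cdot(x,w)&=\bigl(b+\partial x,\ z+\pr xb+\pr{b+\partial x}x+\partial w\bigr).
\label{eq:act}
\end{align}

\begin{claim}\label{cl:orbit}
Formula \eqref{eq:mult} makes $\Gamma$ a group. Formula \eqref{eq:act} is a right
action on the set of all pairs $(b,z)$, and it preserves $\partial z+\pr bb$. Two
states lie in the same orbit if and only if they have the same value.
\end{claim}

\begin{subproof}
Associativity follows from bilinearity. The identity is $(0,0)$, and the inverse
of $(x,w)$ is $(x,w+\pr xx)$. Acting by $(x,w)$ and then by $(x',w')$ adds to $z$
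the vector
$$
\pr xb+\pr{b+\partial x}x+\pr{x'}{b+\partial x}
+\pr{b+\partial x+\partial x'}{x'}+\partial w+\partial w'.
$$
Acting by their product adds
$$
\pr{x+x'}b+\pr{b+\partial x+\partial x'}{x+x'}
+\pr{\partial x'}x+\pr{x'}{\partial x}+\partial w+\partial w',
$$
which is the same. If $(b',z')=(b,z)\cdot(x,w)$, then
$$
\partial z'+\partial z=\pr{b+b'}b+\pr{b'}{b+b'}=\pr bb+\pr{b'}{b'}.
$$

The action preserves values by Claim~\ref{cl:hom}. If two states have the same
value, we can make their first components equal by acting with some $(x,0)$. By
\eqref{eq:state}, their second components then have equal boundaries. By
Claim~\ref{cl:hom}, some $(0,w)$ makes them equal too.
\end{subproof}

Our task is therefore to encode an orbit of $\Gamma$ by a structure that can be
checked locally. A \emph{node} is either a pair $(v,\kappa)$, where $v$ is an
unknown and $|\kappa|\le2$, or a triple $(c,\kappa_1,\kappa_2)$, where $c$ is an
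equation and $|\kappa_1|+|\kappa_2|\le4$. Here $\kappa,\kappa_1,\kappa_2$ are
non-empty subsets of $U$. We call $v$ or $c$ the \emph{owner} of the node, and
$\kappa$ or $\kappa_1\cup\kappa_2$ its \emph{support}. A support has at most four
points. Each node indexes exactly one of the following objects.
\begin{center}
\begin{tabular}{lll}
$(v,\kappa)$ & $|\kappa|=1$ & a coordinate of $b_v$\\
 & $|\kappa|=2$ & a coordinate of $x_v$\\
$(c,\kappa_1,\kappa_2)$ & $|\kappa_1|+|\kappa_2|=2$ & a scalar equation in \eqref{eq:state}\\
 & $|\kappa_1|+|\kappa_2|=3$ & a coordinate of $z_c$\\
 & $|\kappa_1|+|\kappa_2|=4$ & a coordinate of $w_c$
\end{tabular}
\end{center}
Define a partial order on the nodes as follows:
\begin{itemize}
\item $(v,\mu)\preceq(v,\kappa)$ if $\mu\supseteq\kappa$;
\item $(c,\mu_1,\mu_2)\preceq(c,\kappa_1,\kappa_2)$ if $\mu_1\supseteq\kappa_1$
and $\mu_2\supseteq\kappa_2$;
\item $(c_j,\mu)\preceq(c,\kappa_1,\kappa_2)$ if $\mu\supseteq\kappa_1$ or
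$\mu\supseteq\kappa_2$.
\end{itemize}
The order is chosen so that \emph{the component of \eqref{eq:state},
\eqref{eq:mult}, or \eqref{eq:act} at a node $N$ involves only coordinates at
nodes $N'\preceq N$.} Indeed, a coordinate of a boundary involves only larger
sets, and the coordinate of $\pr y{y'}_c$ at $\kappa_1\otimes\kappa_2$ involves
only the coordinates of the $y_{c_i}$ at $\kappa_1$ and of the $y'_{c_j}$ at
$\kappa_2$.

Write $g|_N$ and $t|_N$ for the restrictions of $g\in\Gamma$ and of a pair $t$ to
the coordinates at nodes $N'\preceq N$. By the property just noted, the
restrictions $g|_N$ form a quotient group $\Gamma_N$ of $\Gamma$. Let $\Omega_N$
be the set of all $t|_N$ that satisfy the scalar equation indexed by $N$, if
there is one. By Claim~\ref{cl:orbit}, $\Gamma_N$ acts on $\Omega_N$, and these
actions commute with restriction.

The \emph{shape} of $(v,\kappa)$ is $\kappa$. The shape of
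$(c,\kappa_1,\kappa_2)$ consists of $\kappa_1$, $\kappa_2$, and the type of $c$.
The number of shapes depends only on $k$. Since the unknowns of an equation are
distinct, we may refer to $c_j$ by its position $j$. Then $\Gamma_N$, $\Omega_N$,
and the list of nodes below $N$ depend only on the shape of $N$.

For a state $t$, we define a unary structure $\B[t]$. It consists of $\B$,
singled out by a predicate, and all pairs $(N,g)$ with $g\in\Gamma_N$. Predicates
on these pairs record the shape of $N$ and the \emph{color}
$$
\col(N,g)=t|_N\cdot g\in\Omega_N.
$$
The new functions take $(N,g)$
\begin{itemize}
\item to the owner of $N$;
\item to $(N,gh)$, with one symbol for each shape and each $h\in\Gamma_N$;
\item to $(N',g|_{N'})$, with one symbol for each shape and each $N'\prec N$.
\end{itemize}
For every $h\in\Gamma$, the map
\begin{equation}\label{eq:iso}
(N,g)\mapsto(N,h|_N\,g),
\end{equation}
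extended by the identity on $\B$, is an isomorphism from $\B[t\cdot h]$ to
$\B[t]$. We put
$$
\B[\alpha]=\B[t(\alpha,o,0)].
$$
By Claim~\ref{cl:orbit}, $\B[t]\cong\B[\alpha]$ for every state $t$ with value
$\alpha$, by an isomorphism that is the identity on $\B$.

\begin{proof}[Proof of Parts 1 and 2]
Every $\B[t]$ satisfies the following axioms.
\begin{enumerate}
\item[(A1)] The distinguished part is a system $\B$. Each other element has
exactly one shape, exactly one color for this shape, and an owner in $\B$ that
fits the shape. Thus it lies in the \emph{fiber} $F_N$ of exactly one node $N$.
All fibers are non-empty. Each symbol is used only on the elements for which it
is intended.
\item[(A2)] The functions $a\mapsto ah$ form a free and transitive right action
of $\Gamma_N$ on~$F_N$.
\item[(A3)] For $N'\prec N$, the function $a\mapsto a|_{N'}$ maps $F_N$ into
$F_{N'}$, and $(ah)|_{N'}=a|_{N'}\,h|_{N'}$. Also, $(a|_{N'})|_{N''}=a|_{N''}$ for
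$N''\prec N'$.
\item[(A4)] $\col(ah)=\col(a)\cdot h$ and $\col(a|_{N'})=\col(a)|_{N'}$.
\end{enumerate}
Each axiom is a finite conjunction of sentences with two variables and terms.
For example, transitivity says that any $a,a'$ with the same owner and shape
satisfy $\bigvee_h ah=a'$. So three variables suffice.

Take any model of the axioms. A \emph{section} is a choice of $a_N\in F_N$ for
all $N$ such that $a_N|_{N'}=a_{N'}$ whenever $N'\prec N$. We construct a section
from the bottom up. Suppose that compatible $a_{N'}$ have been chosen for all
$N'\prec N$, and take any $a\in F_N$. By (A2) there are unique
$h_{N'}\in\Gamma_{N'}$ with $a|_{N'}\,h_{N'}=a_{N'}$. By (A3) and uniqueness,
$h_{N'}|_{N''}=h_{N''}$ for $N''\prec N'$. So all $h_{N'}$ that have a coordinate
at a given node $N''$ agree there with $h_{N''}$. Every assignment of values to
the coordinates of $\Gamma_N$ is an element of $\Gamma_N$. Hence some
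$h\in\Gamma_N$ restricts to all $h_{N'}$, and we put $a_N=ah$.

By (A4), the colors $\col(a_N)$ are the restrictions of a single pair $t$. It is
a state, since $\col(a_N)\in\Omega_N$ for all $N$. By (A2)--(A4), the map
$a_Ng\mapsto(N,g)$ gives an isomorphism of our model onto $\B[t]$. This proves
Part~1.

The sections of $\B[t]$ are exactly the families $(N,h|_N)$ with $h\in\Gamma$,
and such a section yields the state $t\cdot h$. Thus in $\B[\alpha]$ every
section yields a state with value $\alpha$. So every isomorphism
$\B[\alpha]\to\B'[\alpha']$ takes $\alpha$ to $\alpha'$. Conversely, an
isomorphism $(\B,\alpha)\to(\B',\alpha')$ clearly extends to these structures.
Finally, the above construction of a section takes polynomial time. This proves
Part~2.
\end{proof}

\begin{proof}[Proof of Part 3]
We give a strategy for Duplicator in the $k$-pebble game. Regard an element of
$\B$ or $\B'$ as its own owner, with empty support. Duplicator keeps a point $r$,
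a vector $\gamma$, and identifications of the two structures with
$$
\B[t(\alpha,r,\gamma)]\quad\mbox{and}\quad\B'[t(\alpha',r,\gamma)]
$$
that are the identity on $\B$ and $\B'$. Initially $r=o$ and $\gamma=0$. She
maintains the following properties.
\begin{enumerate}
\item The owners of the pebbled elements form a winning position for her in the
game on $\B$ and $\B'$.
\item A pebbled pair outside $\B,\B'$ has the form $(N,g),(N',g)$, where $N$ and
$N'$ have the same shape.
\item The point $r$ lies in the support of no pebbled element.
\end{enumerate}

These properties imply that the position is a partial isomorphism. Equalities
and the new functions are determined by the shapes, the group elements, and
atomic relations between the owners. It remains to compare colors. The
coordinates of $b$ at nodes $\preceq N$ belong to points of the support of $N$,
so they vanish by Property~3. The coordinates of $z$ are those of $e_0\gamma$.
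Thus the restriction of the state to $N$ depends only on $\gamma$ and the shape
of $N$, and the colors agree.

Now let Spoiler select an element, with at most $k-1$ old pairs remaining. Since
$|U|>4k$, there is a point $r'$ outside the supports of the old elements and of
the new one. If $r'\ne r$, let $e=\{r,r'\}$ and let $h=(x,0)$ with
$x_v=\alpha(v)\,e$. Since $\alpha$ is a solution, \eqref{eq:act} gives
$$
t(\alpha,r,\gamma)\cdot h=t(\alpha,r',\gamma'),\qquad
\mbox{where }\gamma'=\gamma+e\otimes r+r'\otimes e.
$$
Note that $\gamma'$ does not depend on $\alpha$. Duplicator changes her
identification of the first structure by means of \eqref{eq:iso}, and does the
same in the second structure, using~$\alpha'$.

Let $N$ be the node of an old pebbled element. Neither $r$ nor $r'$ lies in its
support, so no node $(v,e)$ satisfies $(v,e)\preceq N$. Hence $h|_N$ is the
identity, and the old elements keep their names. Let the new element now have
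the name $(N,g)$. Duplicator chooses an owner by her strategy on $\B,\B'$, and
answers with the element that has this owner, the same shape, and the same $g$.
If the new element lies in $\B$ or $\B'$, she just follows that strategy.
Properties~1--3 now hold with $r'$ in place of $r$.
\end{proof}

\section{Alternations: Proof of Theorem \ref{th:alt}}

Fix $a\ge0$ and put $h=a+2$.

\begin{lemma}\label{lm:alt}
Given a Turing machine $Z$, one can compute an $(a+1)$-alternating sentence
$\Phi_Z$ such that, if $Z$ halts on the empty input after $K\ge1$ steps, then
$\Phi_Z$ defines a graph $G$ with $D_a(G)>K$.
\end{lemma}

This implies Theorem~\ref{th:alt}. Indeed, suppose that
$D_a(G)\le f(L_{a+1}(G))$ for all $G$, where we may assume that $f$ is monotone.
Then $K$ is less than the value of $f$ at the length of $\Phi_Z$, and the halting
problem is decidable. We now prove the lemma. The numbers $K$ and $T$ below are
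used to describe structures; the sentences will depend only on $Z$ and~$a$.

\medskip\noindent\emph{The clock.}
Let $Z'$ be a machine with a one-way infinite tape that simulates $Z$ and enters
a special state once per simulated step. When $Z$ halts, $Z'$ makes more than
$2^K$ further steps, avoiding this state, and halts. Let $T$ be its running time.
We call the elements of $[0,T]$ \emph{levels}. A level is \emph{branching} if
$Z'$ is in the special state at that time.

The \emph{clock} is the unary structure on $[0,T]^2$ with the two projections
onto the diagonal, which we identify with $[0,T]$. Predicates on $(i,j)$ record
whether $i<j$, whether $j=i+1$, and the content of cell $j$ at time $i$,
including the state if the head is there. Further predicates single out the
first, the last, and the branching levels. The usual description of a
computation (see~\cite{BGG}) is a $\Pi_2$-sentence whose only model is the
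clock. Its only non-universal parts say that all pairs exist, that there is a
first level, and that each level other than the last has a successor.

\medskip\noindent\emph{The trees.}
Define rooted trees $P_j$ and $Q_j$ of height $j$. The tree $P_0$ is a marked
leaf, and $Q_0$ is an unmarked leaf. The root of $Q_{j+1}$ has $2^K$ branches,
all copies of $P_j$. The root of $P_{j+1}$ has $2^K-1$ branches $P_j$ and one
branch $Q_j$.

In the \emph{$j$-block game} on $Q_j$ and $P_j$, there are at most $K$ rounds,
which Spoiler splits as he goes into $j$ consecutive, possibly empty, blocks. He
plays in $Q_j$ during the odd blocks and in $P_j$ during the even ones.
Duplicator wins if the correspondence extends to an isomorphism, preserving
marks, between the subtrees formed by the selected vertices and their ancestors.

\begin{claim}\label{cl:trees}
Duplicator wins the $j$-block game for every $j\ge1$.
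\end{claim}

\begin{subproof}
She answers a root by the other root. In the first block she pairs each branch of
$Q_j$ that Spoiler enters with an unused branch $P_{j-1}$ of $P_j$, and copies
his moves by an isomorphism. This is possible since $2^K-1\ge K$, and it settles
the case $j=1$. If $j\ge2$, then at the end of the first block she pairs the
remaining branches arbitrarily. Only one pair, consisting of $Q_{j-1}$ in $P_j$
and $P_{j-1}$ in $Q_j$, is not isomorphic. No move has been made there yet, and
the remaining blocks induce a $(j-1)$-block game on it. She wins this game by
induction, and copies moves in all other pairs.
\end{subproof}

\noindent\emph{The scaffolds.}
Let $Y$ be the rooted tree with levels $0,\dots,T$ in which a vertex of level
$i<T$ has two children if $i$ is branching, and one child otherwise. It has $2^K$
leaves, and its automorphism group is transitive on them.

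For $R\in\{P_h,Q_h\}$, the unary structure $\Sc(R)$ consists of the clock, the
tree $R$, and a copy $Y_v$ of $Y$, called a \emph{scaffold}, for each non-leaf
vertex $v$ of $R$. It has the parent functions of $R$ and of the scaffolds. Two
more functions take a vertex of $Y_v$ to its level in the clock and to its
\emph{owner} $v$. A last function maps the leaves of each $Y_v$ bijectively onto
the children of $v$. Predicates record the three sorts, the heights and marks in
$R$, and the domains of all functions. At each $v$, all branches except at most
one are isomorphic. By the transitivity just noted and induction on the height,
the isomorphism type of $\Sc(R)$ does not depend on the choice of the bijections.

\begin{claim}\label{cl:def}
$\Sc(Q_h)$ is defined by a $\Pi_h$-sentence computable from $Z$.
\end{claim}

\begin{subproof}
Besides the axioms of the clock and those for sorts and domains, we take the
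following $\Pi_2$-axioms.
\begin{itemize}
\item Exactly one tree vertex has height $h$, and every other tree vertex has a
parent whose height is larger by one. Only leaves may be marked.
\item The owners are the tree vertices of positive height. Each of them owns
exactly one vertex of the first level.
\item Every scaffold vertex of a later level has a parent with the same owner and
the preceding level. A scaffold vertex not of the last level has exactly two
children if its level is branching, and exactly one otherwise.
\item The last-level vertices owned by $v$ are mapped bijectively onto the
children of~$v$.
\end{itemize}
They force all scaffolds to be copies of $Y$. So the tree is the complete
$2^K$-ary tree of height $h$, with some leaves marked.

Let $\sigma_0(v)$ say that $v$ is marked, and let $\sigma_{j+1}(v)$ say that some
child of $v$ does not satisfy $\sigma_j$. Then $\sigma_j$ is a
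$\Sigma_j$-formula. For each $j<h$ we add the $\Pi_{j+1}$-axiom that, of any two
distinct siblings of height $j$, at least one satisfies $\sigma_j$. By induction
on $j$, the subtree at a vertex $v$ of height $j$ is then $P_j$ if $\sigma_j(v)$
holds and $Q_j$ otherwise. It remains to add the $\Pi_h$-axiom that no vertex of
height $h$ satisfies $\sigma_h$. Since $h\ge2$, all axioms are in $\Pi_h$.
\end{subproof}

\begin{claim}\label{cl:game}
Duplicator survives $K$ rounds on $\Sc(Q_h)$ and $\Sc(P_h)$ if Spoiler changes
structures at most $a$ times.
\end{claim}

\begin{subproof}
Wherever Spoiler starts, his moves fit into $a+2=h$ blocks. So Duplicator can use
Claim~\ref{cl:trees} in an auxiliary game on $Q_h$ and $P_h$.

She also keeps an interval $I$ of levels that contains the level of no selected
scaffold vertex. Initially $I$ consists of $2^K$ levels lying after all branching
levels and before $T$. If Spoiler selects a scaffold vertex whose level is in
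$I$, she first replaces $I$ by its larger part on one side of this level. The new
size is at least $\lfloor|I|/2\rfloor$, so $I$ stays non-empty. Call a selected
scaffold vertex \emph{early} or \emph{late} according as its level lies before or
after $I$. This status never changes. A late vertex has a unique descendant leaf,
and so it corresponds to a unique child of its owner. Duplicator answers as
follows.
\begin{itemize}
\item To a clock element she answers with the same element.
\item To a tree vertex she answers as in the auxiliary game.
\item To an early vertex of $Y_v$ she answers with the same vertex of $Y$ in the
copy $Y_{v'}$, where $v'$ is her auxiliary answer to $v$.
\item To a late vertex corresponding to $u$ she answers with the vertex of the
same level corresponding to $u'$, where $u'$ is her auxiliary answer to $u$.
\end{itemize}
Each move causes at most one auxiliary move, on the same side. Levels and
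predicates are preserved. The auxiliary game takes care of the parent function
of the tree, the owners, and the map from leaves to children, since selected
leaves of scaffolds are late. Equality and the parent relation between two early
vertices depend only on their positions in $Y$ and on whether their owners
coincide. Between two late vertices they depend only on the levels and on whether
the corresponding tree vertices coincide. An early and a late vertex are neither
equal nor adjacent, since $I\ne\emptyset$.
\end{subproof}

It remains to pass to graphs without spending an alternation. Let $G^*(\A)$ be
obtained from $X(\A)$ by adding a clique $w_1,\dots,w_{\ell+5}$ and joining $u_j$
to $w_1,\dots,w_j$. Let $F$ be the subgraph induced by all $u_j$ and $w_i$. A
clique containing an ordinary vertex has at most four vertices, so the $w_i$ form
the only clique of order $\ell+5$. The only vertex outside it with exactly $j$
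neighbors in it is $u_j$. Hence every induced embedding of $F$ into $G^*(\A)$ has
image $F$ and fixes each $u_j$.

Let $\mathrm{Frame}(\bar u,\bar w)$ be the quantifier-free description of $F$, and
put
$$
\Phi_Z=\exists\bar u\,\exists\bar w\ \mathrm{Frame}(\bar u,\bar w)\ \wedge\
\forall\bar u\,\forall\bar w\,
\bigl(\neg\mathrm{Frame}(\bar u,\bar w)\vee\Psi(\bar u,\bar w)\bigr).
$$
Here $\Psi$ reads the labels from adjacency to $\bar u$ and has two parts. The
first says that the graph has the form $G^*(\A)$ with this frame, and that the
domains of the functions are given by their predicates. This amounts to local
conditions as in the proof of Lemma~\ref{lm:graph}, which are in $\Pi_2$. The
second part is the translation of the sentence from Claim~\ref{cl:def}. Given the
first part, an atom $f(x)=y$ has an existential translation (some $f$-walk leads
from $x$ to $y$) and a universal one ($x$ is in the domain of $f$ and every
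$f$-walk from $x$ ends at $y$). The same holds for atoms with terms. So the new
quantifiers can be absorbed into the innermost block, and $\Psi$ can be written
as a $\Pi_h$-formula.

Thus $\Phi_Z$ is a conjunction of a $\Sigma_1$-sentence and a $\Pi_h$-sentence.
With negations pushed to the atoms, it is $(a+1)$-alternating, and it defines
$G=G^*(\Sc(Q_h))$. The graph $G^*(\Sc(P_h))$ is not isomorphic to $G$, and the
strategy of Claim~\ref{cl:game} lifts to this pair of graphs. Hence $D_a(G)>K$.
This proves Lemma~\ref{lm:alt} and Theorem~\ref{th:alt}.\qed

\small
\begin{thebibliography}{99}

\bibitem{BGG} E.~B\"orger, E.~Gr\"adel, and Y.~Gurevich, \emph{The classical
decision problem}, Springer, 1997.

\bibitem{CFI} J.-Y.~Cai, M.~F\"urer, and N.~Immerman, \emph{An optimal lower
bound on the number of variables for graph identification}, Combinatorica
\textbf{12} (1992), 389--410.

\bibitem{CH} A.~Chandra and D.~Harel, \emph{Structure and complexity of
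relational queries}, J. Comput. System Sci. \textbf{25} (1982), 99--128.

\bibitem{DR} A.~Dawar and D.~Richerby, \emph{The power of counting logics on
restricted classes of finite structures}, Proc. CSL 2007, 84--98.

\bibitem{EF} H.-D.~Ebbinghaus and J.~Flum, \emph{Finite model theory}, 2nd ed.,
Springer, 1999.

\bibitem{Fag} R.~Fagin, \emph{Probabilities on finite models}, J. Symbolic Logic
\textbf{41} (1976), 50--58.

\bibitem{FKV} F.~Fuhlbr\"uck, J.~K\"obler, and O.~Verbitsky,
\emph{Identifiability of graphs with small color classes by the
Weisfeiler--Leman algorithm}, arXiv:1907.02892.

\bibitem{Gro} M.~Grohe, \emph{Large finite structures with few $L^k$-types},
Proc. LICS 1997, 216--227.

\bibitem{ISW} Y.~Ishai, A.~Sahai, and D.~Wagner, \emph{Private circuits:
securing hardware against probing attacks}, Proc. CRYPTO 2003, 463--481.

\bibitem{LRS} M.~Lichter, S.~Ra{\ss}mann, and P.~Schweitzer, \emph{Computational
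complexity of the Weisfeiler--Leman dimension}, arXiv:2402.11531.

\bibitem{Mor} M.~Mortimer, \emph{On languages with two variables}, Z. Math.
Logik Grundlagen Math. \textbf{21} (1975), 135--140.

\bibitem{OAI} OpenAI, \emph{The complexity of identifying a graph by
Weisfeiler--Leman refinement}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{PSV1} O.~Pikhurko, J.~Spencer, and O.~Verbitsky, \emph{Succinct
definitions in the first order theory of graphs}, Ann. Pure Appl. Logic
\textbf{139} (2006), 74--109.

\bibitem{PSV2} O.~Pikhurko, J.~Spencer, and O.~Verbitsky, \emph{Decomposable
graphs and definitions with no quantifier alternation}, European J. Combin.
\textbf{28} (2007), 2264--2283.

\bibitem{PV} O.~Pikhurko and O.~Verbitsky, \emph{Logical complexity of graphs: a
survey}, Contemp. Math. \textbf{558} (2011), 129--179; arXiv:1003.4865.

\bibitem{Tho} S.~Thomas, \emph{Theories with finitely many models}, J. Symbolic
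Logic \textbf{51} (1986), 374--376.

\end{thebibliography}

\end{document}
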